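\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Adm}{\mathcal{A}^h_K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}

\title{A short derivation of the biharmonic support model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lemenant and Pakzad showed that, under very small vertical loads, the energy of a nonlinearly elastic plate of thickness $h$ whose bottom face is glued over the $h$-neighborhood of a closed set $K$ $\Gamma$-converges to the biharmonic energy with clamped conditions on $K$. We give a short proof of this theorem for every Lipschitz domain, every $K$ of positive capacity and general stored energy functions. We patch local rigid motions into a smooth approximation of the displacement that is bounded in $W^{2,2}$ and vanishes near $K$. Compactness and both limiting boundary conditions then follow in one step.
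\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Omega\subset\R^2$ is a bounded connected open set with Lipschitz boundary, and $K$ is a closed subset of $\overline\Omega$ whose Bessel capacity $\mathrm{Cap}_{1,2}(K)$ is positive. For $k=1,2$, the space $H^k_{0,K}(\Omega)$ consists of those $u\in W^{k,2}(\Omega)$ for which
\begin{equation}\label{def-H}
\lim_{r\to0}\fint_{B(x,r)\cap\Omega}|\partial^\sigma u|=0
\quad\text{for $(k-|\sigma|,2)$-q.e. }x\in K,\ \text{whenever }|\sigma|\le k-1 .
\end{equation}
Here $(m,2)$-q.e.\ means outside a set of zero capacity $\mathrm{Cap}_{m,2}$.

The plate occupies $\Omega^h:=\Omega\times(0,h)$, with points $x=(x',x_3)$. Its bottom face is glued over $K_h:=\{x'\in\Omega:\dist(x',K)<h\}$, so the admissible deformations are
\[
\Adm:=\{y\in W^{1,2}(\Omega^h,\R^3):\ y=\id\ \text{on }K_h\times\{0\}\}.
\]
Fix $f\in L^2(\Omega)$ and exponents related by $\beta=2\alpha-2$. Under the vertical load $h^\alpha f(x')e_3$, the elastic and total energies are
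\[
E^h(y):=\frac1h\int_{\Omega^h}W(\nabla y)\,dx,\qquad
J^h(y):=E^h(y)-\frac1h\int_{\Omega^h}h^\alpha f(x')\,(y_3-x_3)\,dx .
\]
The scaled deflection of a deformation $y^h$ and the limiting functional are
\[
u_h:=\frac1{h^{\beta/2-1}}\fint_0^h\big(y^h_3(\cdot,x_3)-x_3\big)\,dx_3,\qquad
I(u):=\int_\Omega\frac1{24}Q_2(\nabla^2u)-uf\,dx'.
\]
The hypotheses on $W$ and the quadratic form $Q_2$ are given in Sections \ref{sec-model} and \ref{sec-limit}. In the model case $W=\frac12\dist^2(\cdot,SO(3))$ one has $Q_2(\nabla^2u)=|\nabla^2u|^2$, and $I$ is the biharmonic energy.

Our purpose is to give a simple proof of the main result of Lemenant and Pakzad \cite[Theorem 1.1]{LP}, in its version for general $W$.

\begin{theorem}[$\Gamma$-convergence]\label{main}
Let $\beta>4$.
\begin{enumerate}
\item If $h\to0$ and $y^h\in\Adm$ satisfy $E^h(y^h)\le Ch^\beta$, then along a subsequence $u_h\to u$ strongly in $W^{1,2}(\Omega)$ for some $u\in H^2_{0,K}(\Omega)$, and
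\[
\liminf_{h\to0}h^{-\beta}J^h(y^h)\ge I(u).
\]
\item Every $u\in H^2_{0,K}(\Omega)$ admits $y^h\in\Adm$ with $u_h\to u$ strongly in $W^{1,2}(\Omega)$ and
\[
\lim_{h\to0}h^{-\beta}J^h(y^h)=I(u).
\]
\end{enumerate}
\end{theorem}

\begin{rem}
We have corrected two normalizations printed in \cite{LP}. First, the load is paired there with $y$ rather than with $y-\id$. This adds the constant $-\frac12h^{\alpha+1}\int_\Omega f$ to $J^h$. The constant has no effect on minimizers, but it must be removed in the theorem, since after division by $h^\beta$ it diverges unless $\int_\Omega f=0$. Second, the integrand $y_3^h-hx_3$ in the definition of $u_h$ must be read as $y^h_3-x_3$, as it is in the proof of \cite[Theorem 2.10]{LP}. Otherwise $u_h$ diverges already for $y^h=\id$.
\end{rem}

Part (1) is proved in Sections \ref{sec-compact} and \ref{sec-liminf}, and part (2) in Section \ref{sec-limsup}. Section \ref{sec-more}, which is not needed for Theorem \ref{main}, treats almost minimizers and the version of the theorem that retains the in-plane displacement. We do not discuss the range $\beta\le4$ or the shape optimization problem studied in \cite{LP}.

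The proof in \cite{LP} follows Friesecke, James and M\"uller \cite{FJM1,FJM2} in approximating the \emph{gradient} $\nabla y$ by a field of rotations. To make this field equal to $\Id$ near $K$, it uses a rigidity estimate with boundary data, interior and boundary mollifications with $L^\infty$ bounds, a cut-off and a projection onto $SO(3)$ \cite[Corollary 2.3 to Corollary 2.9]{LP}. This yields $\nabla u=0$ on $K$. The condition $u=0$ on $K$ then needs a second, capacitary argument on averages over shrinking balls \cite[Lemma 2.11 and Proposition A.2]{LP}.

We approximate the \emph{deformation} instead. On each cell of size $h$ it is close to a rigid motion, which on glued cells can be taken to be the identity. A partition of unity turns these motions into a smooth displacement that vanishes near $K$ and has controlled second derivatives (Proposition \ref{smooth}). Thus $u_h$ is within $O(h)$ of a bounded sequence in $H^2_{0,K}(\Omega)$, and the constructions just listed are not needed. The same estimate shows that, for $\beta>4$, the nonlinear and linear strains have the same limit, which is identified by one linear compatibility identity. The proof of Theorem \ref{main} uses neither Korn's inequality nor any result on plates. Beyond textbook facts, it relies on the rigidity estimate (Theorem \ref{rigidity}) and on two classical properties of Sobolev functions stated in Appendix \ref{app}; the proof in \cite{LP} rests on these as well.

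Several ingredients have precedents. Patching local polynomials is Whitney's device, and extending a map across its Dirichlet boundary is also standard. For rigidity under Dirichlet conditions and the passage to linear strains in bulk elasticity, see \cite{DNP}. Rigidity on cells of size $h$, the truncation in the lower bound and the recovery ansatz come from \cite{FJM1,FJM2}, and the density step in the upper bound is as in \cite{LP}. In linear elasticity, Griso \cite{Gr} approximates plate displacements by Kirchhoff--Love displacements with $W^{2,2}$ deflection; see also \cite[Lemma 4]{CGO}. For laterally clamped hyperbolic shells, Chen and Yao \cite[Lemma 3.1 and Section 4.1]{CY} patch local rotations with a partition of unity, and compare the two strains in $L^1$ as we do. The point of this note is that patching the whole rigid motions carries both conditions on $K$ to the limit, however irregular $K$ is.

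\section{From the glued 3d plate to the biharmonic support model}

\subsection{The 3d model and notation}\label{sec-model}

As in \cite{LP}, the density $W:\R^{3\times3}\to[0,\infty)$ is a Borel function, of class $C^2$ near $SO(3)$, such that for some $c>0$
\[
W(\Id)=0,\qquad W(RF)=W(F),\qquad W(F)\ge c\dist^2(F,SO(3))
\]
for all $F\in\R^{3\times3}$ and $R\in SO(3)$. Matrices carry the Frobenius norm. Constants $C$ never depend on $h$.

For a function $g$ on $\Omega^h$ we write
\[
\tilde g(x',t):=g(x',ht)\ \text{ on }\Omega^1,\qquad
\bar g:=\int_0^1\tilde g(\cdot,t)\,dt,\qquad
\|g\|_h:=\|\tilde g\|_{L^2(\Omega^1)} .
\]
The inequalities of Jensen and Poincar\'e on vertical segments give
\begin{equation}\label{vertical}
\|\bar g\|_{L^2(\Omega)}\le\|g\|_h,\qquad \|g-\bar g\|_h\le h\|\partial_3g\|_h .
\end{equation}
Given a deformation $y$ or $y^h$, we always set
\[
v:=y-\id,\qquad d:=\dist(\nabla y,SO(3)),\qquad \eps:=h^{\beta/2}=h^{\alpha-1}.
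\]
The assumption $\beta>4$ says that $\eps/h^2\to0$. In this notation,
\begin{equation}\label{basic}
\|d\|_h^2\le CE^h(y),\qquad u_h=\frac h\eps\,\bar v_3,\qquad
h^{-\beta}J^h(y)=\eps^{-2}E^h(y)-\int_\Omega u_hf\,dx'.
\end{equation}
In particular, the load term converges whenever $u_h$ converges in $L^2(\Omega)$.

\subsection{The limiting energy and the strain}\label{sec-limit}

Let $Q_3(F):=D^2W(\Id)(F,F)$. By the lower bound on $W$, this form is positive definite on symmetric matrices. We regard planar vectors and $2\times2$ matrices as three-dimensional ones by adding zeros, and we denote by $G''$ the upper left $2\times2$ block of $G\in\R^{3\times3}$. For symmetric $A\in\R^{2\times2}$ put
\[
Q_2(A):=\min_{b\in\R^3}Q_3\big(A+\sym(b\otimes e_3)\big).
\]
The minimizer $b=\ell(A)$ is unique and linear in $A$. Hence $Q_2$ is a positive definite quadratic form, and $Q_3(G)\ge Q_2(G'')$ for every symmetric $G$.

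\begin{lemma}\label{algebra}
For $F=\Id+A\in\R^{3\times3}$ let $S=S(F):=\sqrt{F^TF}-\Id$. Then
\begin{equation}\label{strain}
|S|\le\dist(F,SO(3))\le|A|,\qquad |S-\sym A|\le|A|^2,
\end{equation}
and
\begin{equation}\label{taylor}
W(F)=\tfrac12Q_3(S)+o(|S|^2)\qquad\text{as }\dist(F,SO(3))\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Polar decomposition gives $|S|=\dist(F,O(3))$, whence the first two inequalities. Expanding $(\Id+S)^2=F^TF$ gives $S-\sym A=\frac12(A^TA-S^2)$, whence the third. Near $SO(3)$ we have $\det F>0$, so that $W(F)=W(\Id+S)$. Then \eqref{taylor} is Taylor's formula at the minimum point $\Id$.
\end{proof}

\subsection{The rigidity estimate on cells of size $h$}

\begin{theorem}[{\cite[Theorem 3.1]{FJM1}, \cite[Theorem 5]{FJM2}}]\label{rigidity}
Let $U\subset\R^3$ be a bounded Lipschitz domain. For each $y\in W^{1,2}(U,\R^3)$ there is $R\in SO(3)$ with
\[
\|\nabla y-R\|_{L^2(U)}\le C(U)\,\|\dist(\nabla y,SO(3))\|_{L^2(U)} .
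\]
The constant is invariant under dilations of $U$, and it can be chosen uniformly for domains that are bi-Lipschitz equivalent with uniform constants.
\end{theorem}

We call a Lipschitz domain $D\subset\R^2$ an \emph{$L$-cell} if it is the image of $(0,h)^2$ under an $L$-bi-Lipschitz map, and we write $D^h:=D\times(0,h)$.

\begin{lemma}\label{local}
Let $D$ be an $L$-cell and $y\in W^{1,2}(D^h,\R^3)$. There is a rigid motion $r$ such that
\begin{equation}\label{local-est}
h^{-1}\|y-r\|_{L^2(D^h)}+\|\nabla(y-r)\|_{L^2(D^h)}\le C(L)\|d\|_{L^2(D^h)} .
\end{equation}
If $y=\id$ on $D\times\{0\}$, one can take $r=\id$.
\end{lemma}

\begin{proof}
The first claim follows from Theorem \ref{rigidity} and the Poincar\'e inequality on $D^h$, whose constant is at most $C(L)h$ by a change of variables.

If $y=\id$ on $D\times\{0\}$, extend $y$ by the identity to $D\times(-h,0)$. The extension is in $W^{1,2}$, and $d=0$ on the added part. Apply Theorem \ref{rigidity} on $D\times(-h,h)$. The two halves have equal volume, and $\nabla y=\Id$ on the lower one, so
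\[
\|\nabla y-\Id\|_{L^2(D^h)}
\le\|\nabla y-R\|_{L^2(D^h)}+\|R-\nabla y\|_{L^2(D\times(-h,0))}
\le C(L)\|d\|_{L^2(D^h)} .
\]
Integration from the bottom face gives $\|y-\id\|_{L^2(D^h)}\le h\|\nabla y-\Id\|_{L^2(D^h)}$.
\end{proof}

The following standard covering treats the interior and the boundary of $\Omega$ together.

\begin{lemma}\label{cover}
There are $L,N,C$ and $h_0\in(0,1)$, depending only on $\Omega$, with the following property. For $h<h_0$ there are finitely many $L$-cells $D_i\subset\Omega$ of diameter at most $h/2$, with no point in more than $N$ of them, and functions $\theta_i\in C_c^\infty(\R^2)$ such that
\[
\sum_i\theta_i=1\ \text{on }\Omega,\qquad \Omega\cap\supp\theta_i\subset D_i,\qquad
|\nabla^k\theta_i|\le Ch^{-k}\quad(k=0,1,2).
\]
\end{lemma}

\begin{proof}
Since $\Omega$ is bounded and Lipschitz, there are $h_0\in(0,1)$ and $M\ge1$ such that, for each $a\in\Omega$ and in suitable orthonormal coordinates, $\Omega$ coincides in $B(a,h_0)$ with $\{x_2>\gamma(x_1)\}$ for an $(M-1)$-Lipschitz function $\gamma:\R\to\R$. (Far from $\partial\Omega$, take a constant $\gamma$.) The shear $\Phi(x'):=(x_1,x_2-\gamma(x_1))$ is $M$-bi-Lipschitz. Take the open square of side $h/(8M)$ centered at $\Phi(a)$, and move it upward by the least amount that places it in $\{x_2>0\}$. Its preimage $D(a)$ under $\Phi$ is an $8M^2$-cell, and
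\[
\Omega\cap B(a,3\eta h)\subset D(a)\subset\Omega\cap B(a,h/4),\qquad \eta:=1/(48M^2).
\]
Fix $\theta\in C_c^\infty((-1,1)^2)$ whose integer translates sum to $1$, and put $\theta_i(x'):=\theta(x'/(\eta h)-i)$ for $i\in\mathbb Z^2$. Keep the indices for which $\supp\theta_i$ contains a point $a_i\in\Omega$, and set $D_i:=D(a_i)$. The support of $\theta_i$ has diameter less than $3\eta h$, so $\Omega\cap\supp\theta_i\subset D_i$. The inclusion $D_i\subset B(\eta h\,i,h)$ bounds the overlap.
\end{proof}

\subsection{Smooth approximation and compactness}\label{sec-compact}

The next proposition is the core of the proof. It requires no smallness of the energy.

\begin{prop}\label{smooth}
Let $h<h_0$ and $y\in\Adm$. There is $z\in C^\infty(\R^3,\R^3)$, vanishing on $K_{h/2}\times(0,h)$, such that
\begin{equation}\label{z-est}
h^{-1}\|v-z\|_h+\|\nabla(v-z)\|_h+h\|\nabla^2z\|_h\le C\|d\|_h .
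\end{equation}
Moreover,
\begin{equation}\label{v-est}
\|z\|_h+\|\nabla z\|_h+\|v\|_h+\|\nabla v\|_h\le\frac Ch\|d\|_h .
\end{equation}
The constants depend only on $\Omega$ and $K$.
\end{prop}

\begin{proof}
Let $r_i$ be the rigid motion given by Lemma \ref{local} on $D_i^h$, with $r_i=\id$ whenever $D_i\subset K_h$. Define
\[
z(x):=\sum_i\theta_i(x')\,\big(r_i(x)-x\big).
\]
A cell that meets $K_{h/2}$ is contained in $K_h$. Hence $z=0$ on $K_{h/2}\times(0,h)$.

Put $\rho_i:=r_i-y=(r_i-\id)-v$. On $\Omega^h$ we have, for $j,k\in\{1,2,3\}$,
\begin{gather*}
z-v=\sum_i\theta_i\rho_i,\qquad
\partial_j(z-v)=\sum_i\big(\partial_j\theta_i\,\rho_i+\theta_i\,\partial_j\rho_i\big),\\
\partial_j\partial_kz=\sum_i\big(\partial_j\partial_k\theta_i\,\rho_i+\partial_j\theta_i\,\partial_k\rho_i+\partial_k\theta_i\,\partial_j\rho_i\big).
\end{gather*}
To obtain the last formula, differentiate the definition of $z$ twice, using that $r_i-\id$ is affine. Then replace $r_i-\id$ by $\rho_i$, which changes nothing because $\sum_i\nabla\theta_i=0$ and $\sum_i\nabla^2\theta_i=0$. By Lemma \ref{cover} and \eqref{local-est}, the square of the left side of \eqref{z-est} is therefore at most
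\[
\frac Ch\sum_i\int_{D_i^h}\big(h^{-2}|\rho_i|^2+|\nabla\rho_i|^2\big)\,dx
\le\frac Ch\sum_i\int_{D_i^h}d^2\,dx\le C\|d\|_h^2 .
\]

For each $x_3\in(0,h)$, all components of $z(\cdot,x_3)$ and $\nabla z(\cdot,x_3)$ vanish on $K_{h/2}$, so they belong to $H^1_{0,K}(\Omega)$. The Poincar\'e inequality \eqref{poincare} on these slices gives $\|z\|_h+\|\nabla z\|_h\le C\|\nabla^2z\|_h$. Together with \eqref{z-est}, this proves \eqref{v-est}.
\end{proof}

\begin{theorem}\label{compact}
If $h\to0$, $y^h\in\Adm$ and $E^h(y^h)\le Ch^\beta$, then a subsequence of $u_h$ converges strongly in $W^{1,2}(\Omega)$ to some $u\in H^2_{0,K}(\Omega)$.
\end{theorem}

\begin{proof}
We have $\|d\|_h\le C\eps$. The function $\hat u_h:=\frac h\eps\bar z_3$ is smooth and vanishes on $K_{h/2}$, so it belongs to $H^2_{0,K}(\Omega)$. By \eqref{vertical} and Proposition \ref{smooth},
\[
\|\hat u_h\|_{W^{2,2}(\Omega)}\le C,\qquad \|u_h-\hat u_h\|_{W^{1,2}(\Omega)}\le Ch .
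\]
A subsequence of $\hat u_h$ converges weakly in $W^{2,2}(\Omega)$, and strongly in $W^{1,2}(\Omega)$ by Rellich's theorem. The limit stays in $H^2_{0,K}(\Omega)$, which is a closed subspace by Lemma \ref{spaces}.
\end{proof}

\subsection{The $\Gamma$-$\liminf$ inequality}\label{sec-liminf}

\begin{theorem}\label{liminf}
Let $\beta>4$. If $y^h\in\Adm$, $E^h(y^h)\le Ch^\beta$ and $u_h\to u$ in $L^2(\Omega)$, then $\liminf_{h\to0}h^{-\beta}J^h(y^h)\ge I(u)$.
\end{theorem}

\begin{proof}
By Theorem \ref{compact}, $u\in H^2_{0,K}(\Omega)$. On $\Omega^1$ consider the scaled nonlinear and linear strains
\[
G^h(x',t):=\eps^{-1}S\big(\nabla y^h(x',ht)\big),\qquad
\Sigma^h(x',t):=\eps^{-1}(\sym\nabla v)(x',ht).
\]
By \eqref{strain}, $G^h$ is bounded in $L^2(\Omega^1)$. Pass to a subsequence that realizes the lower limit and along which $G^h\rightharpoonup G$ weakly in $L^2(\Omega^1)$.

\medskip
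\emph{{\bf Step 1.} The limiting strain.} By \eqref{strain} and \eqref{v-est},
\[
\|\Sigma^h-G^h\|_{L^1(\Omega^1)}\le\eps^{-1}\|\nabla v\|_h^2\le C\eps/h^2\longrightarrow0,
\]
so $\Sigma^h\rightharpoonup G$ weakly in $L^1(\Omega^1)$. Also $\frac h\eps\tilde v_3\to u$ in $L^2(\Omega^1)$, because \eqref{vertical} and \eqref{v-est} give $\|\frac h\eps v_3-u_h\|_h\le\frac{h^2}\eps\|\nabla v\|_h\le Ch$.

For $i,j\in\{1,2\}$, every vector field $v$ satisfies, in the sense of distributions,
\[
\partial_i\partial_jv_3=\partial_i(\sym\nabla v)_{j3}+\partial_j(\sym\nabla v)_{i3}-\partial_3(\sym\nabla v)_{ij}.
\]
After multiplication by $h/\eps$ and the substitution $x_3=ht$, this reads
\[
\partial_i\partial_j\Big(\frac h\eps\tilde v_3\Big)=h\big(\partial_i\Sigma^h_{j3}+\partial_j\Sigma^h_{i3}\big)-\partial_t\Sigma^h_{ij}
\qquad\text{in }\mathcal D'(\Omega^1).
\]
In the limit, $\nabla^2u=-\partial_tG''$. Thus
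\begin{equation}\label{G}
G''(x',t)=G_0(x')-\big(t-\tfrac12\big)\nabla^2u(x'),\qquad G_0:=\int_0^1G''(\cdot,t)\,dt .
\end{equation}

\medskip
\emph{{\bf Step 2.} The energy.} Let $\chi_h$ be the indicator function of $\{\tilde d\le\sqrt\eps\}\subset\Omega^1$. By Chebyshev's inequality the complement of this set has measure at most $C\eps$, so $\chi_hG^h\rightharpoonup G$ weakly in $L^2(\Omega^1)$. Since $W\ge0$, formula \eqref{taylor} gives
\[
\eps^{-2}E^h(y^h)\ge\frac12\int_{\Omega^1}Q_3(\chi_hG^h)-o(1)\,\|G^h\|^2_{L^2(\Omega^1)} .
\]
Now use weak lower semicontinuity, the inequality $Q_3(G)\ge Q_2(G'')$ and \eqref{G}. As $\int_0^1(t-\frac12)\,dt=0$ and $\int_0^1(t-\frac12)^2\,dt=\frac1{12}$, we get
\begin{equation}\label{lower}
\liminf_{h\to0}\eps^{-2}E^h(y^h)\ge\frac12\int_{\Omega^1}Q_2(G'')
=\int_\Omega\frac12Q_2(G_0)+\frac1{24}Q_2(\nabla^2u)\,dx'.
\end{equation}
Since $Q_2(G_0)\ge0$, the claim follows from \eqref{basic}.
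\end{proof}

\subsection{The recovery sequence}\label{sec-limsup}

\begin{theorem}\label{limsup}
Let $\beta>4$ and $u\in H^2_{0,K}(\Omega)$. There are $y^h\in\Adm$ such that $u_h\to u$ in $W^{1,2}(\Omega)$ and $h^{-\beta}J^h(y^h)\to I(u)$.
\end{theorem}

\begin{proof}
Suppose first that $u\in C_c^\infty(\R^2\setminus K)$. Put $b:=\ell(-\nabla^2u)$ and $B:=-\nabla^2u+\sym(b\otimes e_3)$, so that $Q_3(B)=Q_2(\nabla^2u)$. With $s:=x_3-h/2$, define $y^h:=\id+v$ by
\begin{equation}\label{ansatz}
v:=\frac\eps h\Big(u\,e_3-s\,\nabla u+\frac{s^2}2\,b\Big).
\end{equation}
This displacement vanishes for $x'\notin\supp u$, so $y^h\in\Adm$ for small $h$. Moreover $u_h=u+\frac{h^2}{24}b_3\to u$ in $W^{1,2}(\Omega)$. Uniformly on $\Omega^h$,
\[
\nabla v=\frac\eps h\big(e_3\otimes\nabla u-\nabla u\otimes e_3\big)
+\eps\,\frac sh\big(-\nabla^2u+b\otimes e_3\big)+O(\eps h).
\]
The first term is skew-symmetric, and $|\nabla v|\le C\eps/h\to0$. By \eqref{strain},
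\[
\eps^{-1}S\big(\nabla y^h(x',ht)\big)=\big(t-\tfrac12\big)B+O(h+\eps/h^2).
\]
By \eqref{taylor}, $\eps^{-2}W(\nabla y^h(x',ht))\to\frac12(t-\frac12)^2Q_2(\nabla^2u)$ uniformly on $\Omega^1$. Integrating and using \eqref{basic}, we obtain $h^{-\beta}J^h(y^h)\to I(u)$.

For general $u$, Lemma \ref{spaces} provides $u^n\in C_c^\infty(\R^2\setminus K)$ with $u^n\to u$ in $W^{2,2}(\Omega)$, and hence $I(u^n)\to I(u)$. Choose $h_n\downarrow0$ so that, for $h\le h_n$, the deformation built from $u^n$ is admissible and satisfies
\[
\|u_h-u^n\|_{W^{1,2}(\Omega)}+|h^{-\beta}J^h(y^h)-I(u^n)|\le1/n .
\]
It suffices to use this deformation for $h_{n+1}<h\le h_n$.
\end{proof}

Theorems \ref{compact}, \ref{liminf} and \ref{limsup} together prove Theorem \ref{main}.

\subsection{Almost minimizers and in-plane displacements}\label{sec-more}

We record two further consequences of Proposition \ref{smooth}, still for $\beta>4$.

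\begin{cor}
For $h<h_0$ one has $-Ch^\beta\le\inf_{\Adm}J^h\le0$. If $y^h\in\Adm$ and $J^h(y^h)\le\inf_{\Adm}J^h+o(h^\beta)$, then $u_h$ converges in $W^{1,2}(\Omega)$ to the unique minimizer of $I$ on $H^2_{0,K}(\Omega)$, and $h^{-\beta}J^h(y^h)\to\min I$.
\end{cor}

\begin{proof}
For $y\in\Adm$ put $m:=\eps^{-2}E^h(y)$. By \eqref{basic} and \eqref{v-est}, $\|u_h\|_{L^2(\Omega)}\le C\sqrt m$, so $h^{-\beta}J^h(y)\ge m-C\sqrt m$. Since $J^h(\id)=0$, this gives the bounds on the infimum and shows that almost minimizers satisfy $E^h(y^h)\le Ch^\beta$. By Theorem \ref{main}, every subsequence has a further subsequence along which $u_h$ tends to a minimizer of $I$ and the scaled energies tend to $\min I$. The minimizer is unique, because $I$ is strictly convex on $H^2_{0,K}(\Omega)$ by \eqref{poincare}.
\end{proof}

The scaled in-plane displacement is $w_h:=\eps^{-1}(\bar v_1,\bar v_2)$. The next statement covers the case $\beta>4$ of \cite[Theorems 2.13 and 2.14]{LP}. It also shows that the limit of $w_h$ always vanishes on $K$, a point left open in \cite[Remark 2.15]{LP}.

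\begin{prop}\label{inplane}
Theorem \ref{main} remains true for pairs $(u,w)\in H^2_{0,K}(\Omega)\times H^1_{0,K}(\Omega)^2$ and the functional
\[
I(u)+\frac12\int_\Omega Q_2(\sym\nabla w)\,dx',
\]
where $w_h\to w$ weakly in $W^{1,2}$ in part (1), and strongly in part (2).
\end{prop}

\begin{proof}
(1) Let $A:=\overline{\nabla z}$ and $\hat w_h:=\eps^{-1}(\bar z_1,\bar z_2)\in H^1_{0,K}(\Omega)^2$, so that $\nabla\hat w_h=\eps^{-1}A''$. By Proposition \ref{smooth} and \eqref{vertical},
\[
\|A\|_{W^{1,2}(\Omega)}\le C\eps/h,\qquad \|\nabla v-A\|_h\le C\eps .
\]
By \eqref{strain}, $|\sym A|\le\dist(\Id+A,SO(3))+|A|^2\le d+|\nabla v-A|+|A|^2$. The embedding $W^{1,2}(\Omega)\subset L^4(\Omega)$ then gives
\[
\|\sym A\|_{L^2(\Omega)}\le C\eps+C\eps^2/h^2\le C\eps .
\]
By \eqref{korn}, $\hat w_h$ is bounded in $H^1_{0,K}(\Omega)^2$, so a subsequence converges weakly to some $w$ in this space. By \eqref{z-est}, $w_h-\hat w_h$ is bounded in $W^{1,2}$ and is $O(h)$ in $L^2$. Hence $w_h\rightharpoonup w$. Finally, $\int_0^1(\Sigma^h)''\,dt=\sym\nabla w_h$, so $G_0=\sym\nabla w$ in \eqref{lower}.

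(2) For $u$ and $w$ smooth and compactly supported in $\R^2\setminus K$, add $\eps\big(w+s\,\ell(\sym\nabla w)\big)$ to \eqref{ansatz}. Then $u_h$ is unchanged and $w_h=w+\frac h{24}(b_1,b_2)$. Since $\ell$ is linear, the same computation shows that the scaled energy density converges uniformly to $\frac12Q_2\big(\sym\nabla w-(t-\frac12)\nabla^2u\big)$. Integrate, and conclude by density as before.
\end{proof}

\appendix

\section{Sobolev functions vanishing quasi-everywhere on $K$}\label{app}

We use two classical results.
\begin{itemize}
\item[(a)] Let $g\in W^{m,2}(\R^2)$ with $m\in\{1,2\}$. For $(m,2)$-q.e.\ $x$ there is a number $g^*(x)$ such that $\fint_{B(x,r)}|g-g^*(x)|\to0$ as $r\to0$. For $m=1$ see \cite[Theorem 6.2.1]{AH}; for $m=2$ the function $g$ is continuous.
\item[(b)] Let $X_k$ be the closure of $C_c^\infty(\R^2\setminus K)$ in $W^{k,2}(\R^2)$. A function $g\in W^{k,2}(\R^2)$ belongs to $X_k$ if and only if $(\partial^\sigma g)^*=0$ holds $(k-|\sigma|,2)$-q.e.\ on $K$ for all $|\sigma|\le k-1$ \cite[Theorem 9.1.3]{AH}.
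\end{itemize}
The next lemma and inequality \eqref{poincare} correspond to \cite[Lemma A.1 and Corollary A.4]{LP}. We include their proofs.

\begin{lemma}\label{spaces}
For $k=1,2$, the space $H^k_{0,K}(\Omega)$ is closed in $W^{k,2}(\Omega)$, and the restrictions to $\Omega$ of functions in $C_c^\infty(\R^2\setminus K)$ are dense in it.
\end{lemma}

\begin{proof}
Let $\mathcal E:W^{k,2}(\Omega)\to W^{k,2}(\R^2)$ be a bounded linear extension operator. Since $\Omega$ is Lipschitz, $|B(x,r)\cap\Omega|\ge cr^2$ for $x\in\overline\Omega$ and small $r$. By (a), the averages in \eqref{def-H} therefore converge to $|(\partial^\sigma\mathcal Eu)^*(x)|$ for $(k-|\sigma|,2)$-q.e.\ $x\in K$. By (b), $H^k_{0,K}(\Omega)=\mathcal E^{-1}(X_k)$. Both claims follow.
\end{proof}

\begin{cor}
There is $C=C(\Omega,K)$ such that
\begin{align}
\|g\|_{W^{1,2}(\Omega)}&\le C\|\nabla g\|_{L^2(\Omega)}&&\text{for }g\in H^1_{0,K}(\Omega),\label{poincare}\\
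\|w\|_{W^{1,2}(\Omega)}&\le C\|\sym\nabla w\|_{L^2(\Omega)}&&\text{for }w\in H^1_{0,K}(\Omega)^2.\label{korn}
\end{align}
\end{cor}

\begin{proof}
If \eqref{poincare} failed, there would be $g_n\in H^1_{0,K}(\Omega)$ of unit $W^{1,2}$ norm with $\nabla g_n\to0$ in $L^2$. By Rellich's theorem, a subsequence would converge in $W^{1,2}$ to a nonzero constant. By Lemma \ref{spaces} this constant would lie in $H^1_{0,K}(\Omega)$, contradicting $\mathrm{Cap}_{1,2}(K)>0$.

Inequality \eqref{korn} is used only in Proposition \ref{inplane}. If it failed, the same argument with Korn's inequality $\|w\|_{W^{1,2}}\le C(\|w\|_{L^2}+\|\sym\nabla w\|_{L^2})$ would produce a nonzero affine map with skew-symmetric gradient that vanishes $(1,2)$-q.e.\ on $K$. Such a map has at most one zero, and points of the plane have zero $(1,2)$-capacity. This again contradicts $\mathrm{Cap}_{1,2}(K)>0$.
\end{proof}

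\end{document}
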